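# Higher syzygies and the regularity of FI_G-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Church–Ellenberg and Ramos bounded the regularity of an FI_G-module in terms of its homological degrees $t_0,t_1$. We extend their bound to a non-increasing sequence of bounds, valid for every group and every coefficient ring. If $t_0<t_1$, then for all $m\ge1$,
$$\operatorname{reg}V\le\max\Big\{2t_0,\ \frac1m\sum_{i=0}^m(t_i-i)\Big\}.$$
In characteristic zero the term $2t_0$ can be omitted, and we determine exactly which sequences $(t_0,t_1,t_2,\dots)$ occur. We also show that the regularity is attained at a homological degree bounded in terms of $t_0$ alone, and we prove a conjecture of Bahran on the onset of regularity.

## 1. Introduction

Let $G$ be a group, $k$ a commutative ring and $V$ an FI_G-module over $k$. Let $\operatorname{Tor}_0(V)$ be the quotient of $V$ by the images of all non-invertible morphisms. Its left derived functors $\operatorname{Tor}_i$ are the homology functors $H_i$ of [R]. Put $\deg W=\sup\{n:W_n\neq0\}$, with $\deg0=-\infty$, and
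$$t_i=t_i(V)=\deg\operatorname{Tor}_i(V),\qquad \operatorname{reg}V=\sup_{i\ge1}\,(t_i-i).$$
The module $V$ is *presented in finite degree* if $t_0,t_1<\infty$. It is *acyclic* if $\operatorname{Tor}_i(V)=0$ for all $i\ge1$.

**Throughout this introduction, $V$ is presented in finite degree and not acyclic, and**
$$d=\min\{t_0,\ t_1-1\}.$$

### Previous results

Church and Ellenberg [CE] proved $\operatorname{reg}V\le t_0+t_1-1$ for FI-modules. The main theorem of Ramos [R, Theorem A] is the bound $\operatorname{reg}V\le t_1+\min\{t_0,t_1\}-1$ for FI_G-modules. Bahran [B1, Theorem A] improved this to
$$\operatorname{reg}V\le d+t_1-1\tag{1}$$
and showed that (1) is the best possible bound in terms of $t_0$ and $t_1$.

For the higher $t_i$, Gan [G, Theorem 21] proved
$$0\le t_1-1\le t_2-2\le t_3-3\le\cdots.\tag{2}$$
Nagpal, Sam and Snowden [NSS] proved the Li–Ramos conjecture that $\operatorname{reg}V=\max_j(h^j+j)$, where $h^j$ is the degree of the $j$-th local cohomology module of $V$.

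Let $\gamma$ be the least $j$ attaining this maximum. Bahran [B2, Theorem A] showed that $t_i-i=\operatorname{reg}V$ for $i\ge\max\{1,2h^\gamma-\gamma\}$, and for $i\ge\max\{1,h^\gamma-\gamma\}$ if $2$ is invertible. He conjectured that the second range is valid over every ring. Both ranges can be arbitrarily late when only $t_0$ is fixed.

Results stated for FI carry over to FI_G by restriction; see §2.

### New results

Inequality (1) says that the single number $\operatorname{reg}V-(t_1-1)$ is at most $d$. We bound the sum of all such defects by the same $d$.

**Theorem A.** *Suppose that at least one of the following holds:*

* *(a) $\operatorname{reg}V>2d$;*
* *(b) $V$ is a torsion module;*
* *(c) $(2d)!$ is invertible in $k$.*

*Then*
$$\sum_{i\ge1}\big(\operatorname{reg}V-(t_i-i)\big)\le d.\tag{3}$$

The summands are non-negative, so we may keep only the first $m$. Case (a) then gives a bound with no extra hypothesis.

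**Corollary B.** *For every $G$, every $k$ and every $m\ge1$,*
$$\operatorname{reg}V\le B_m:=\max\{2d,\mu_m\},\qquad\text{where}\quad \mu_m=\frac1m\Big(d+\sum_{i=1}^m(t_i-i)\Big).$$
*In cases (a), (b) and (c), $\operatorname{reg}V\le\mu_m$.*

The bound $B_1$ is exactly (1). We have $B_1\ge B_2\ge\cdots$, because $\mu_{m+1}$ is a weighted average of $\mu_m$ and $t_{m+1}-(m+1)\le B_m$. For example, if $(t_0,t_1,t_2,t_3)=(10,30,31,32)$, then (1) gives $\operatorname{reg}V\le39$. Corollary B gives $\operatorname{reg}V\le32$, and this value is attained by the next theorem.

**Theorem C.** *Let $k$ be a field of characteristic zero and $G$ any group. A sequence of non-negative integers $(t_i)_{i\ge0}$ is the sequence of homological degrees of a non-acyclic FI_G-module over $k$ if and only if it satisfies (2), the number $\rho=\sup_{i\ge1}(t_i-i)$ is finite, and*
$$\sum_{i\ge1}\big(\rho-(t_i-i)\big)\le\min\{t_0,t_1-1\}.$$
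*The module can be chosen finitely generated. In particular, if $(t_0,\dots,t_m)$ occurs, with $m\ge 1$, then the largest regularity of a module with these degrees is exactly $\lfloor\mu_m\rfloor$.*

**Theorem D.** *For every $G$ and $k$, the equality $t_i-i=\operatorname{reg}V$ holds in each of the following ranges:*

1. *$i\ge\max\{1,h^j-j\}$, where $j$ is any index with $h^j+j=\operatorname{reg}V$;*
2. *$i\ge\max\{1,2d\}$;*
3. *$i\ge d+1$, provided that (a), (b) or (c) holds.*

Part 1 proves Bahran's conjecture. Part 2 gives a range depending only on the generation degree. The range in part 3 is optimal by Theorem C.

We also improve the bounds of [R] on the Nagpal number and the stable range.

**Corollary E.** *For any $m\ge1$ and $n>B_m$, the $n$-th shift of $V$ is $\sharp$-filtered. If $G$ is finite, $k$ is a field and $V$ is finitely generated, then $\dim_kV_n$ agrees with a polynomial for $n>B_m$.*

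We do not know whether (3) always holds. The remaining case is that of non-torsion modules with $\operatorname{reg}V\le2d$ over rings in which some prime $p\le2d$ is not invertible.

### Method

By (2), the summands of (3) form a partition. We show, one column at a time, that a corresponding product of antisymmetrizers acts nontrivially on a top-degree piece of local cohomology. If the partition had more than $d$ boxes, this product would kill every module generated in degree $\le d$.

Products of disjoint operators $1\pm(a\,b)$ were used in [CE] and [NSS], and our operators generalize these. The complex in Lemma 2 goes back to Nagpal; see [CMNR, NSS]. The examples for Theorem C come from the pure resolutions of Eisenbud, Fløystad and Weyman [EFW].

## 2. Preliminaries

### Reduction to FI-modules over ℤ

Restrict an FI_G-module along $\mathrm{FI}\to\mathrm{FI}_G$ and forget the $k$-structure. This functor is exact and commutes with shifts. It commutes with $\operatorname{Tor}_0$, because $(f,g)=(f,1)\circ(\mathrm{id},g)$. It takes free FI_G-modules to induced FI-modules, which are acyclic. It therefore commutes with every $\operatorname{Tor}_i$. It also commutes with local cohomology; compare [NSS, §1].

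So until §6, "module" means an FI-module over $\mathbb Z$. A *free* module is a direct sum of modules $M(n)=\mathbb Z\operatorname{Inj}([n],-)$. For a finite set $L$, the shift of $V$ is $\Sigma^LV=V(-\sqcup L)$, also written $\Sigma^{|L|}V$.

Besides (2), we use the following known facts.

* **(K1)** For a module generated in finite degree, being acyclic, being $\sharp$-filtered and having $\operatorname{Tor}_1=0$ are equivalent. Such a module is torsion-free, and its shifts are acyclic. [R, Theorem B, §2.4, §3.1]
* **(K2)** If $V$ is presented in finite degree, then $\Sigma^nV$ is acyclic for $n\gg0$. For all $n$, the module $\Sigma^nV$ is generated in degree $\le t_0(V)$, and $\operatorname{coker}(V\to\Sigma^nV)$ is generated in degree $\le t_0(V)-1$. [R, Theorem C, §2.4]
* **(K3)** If $V$ is presented in finite degree, its torsion submodule has degree $\le t_0(V)+t_1(V)-1$. This is the bound on $\deg\ker(V\to\Sigma V)$ contained in [CE] and [R, Corollary 3.18].

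### The Koszul complex

The groups $\operatorname{Tor}_p(V)(S)$ are the homology of the Koszul complex [CE, GL]
$$K_p(V)(S)=\bigoplus_{C\subseteq S,\ |C|=p}\Lambda^p(\mathbb Z^C)\otimes V(S\setminus C).$$
Its differential $\partial$ is the alternating sum of the maps that move one element from $C$ to $S\setminus C$. We call the term indexed by $C$ the *$C$-summand*. The symmetric group $\mathfrak S_S$ acts on the complex, and a permutation supported in $C$ acts on the $C$-summand by its sign.

Complexes of modules are indexed homologically and are bounded below. We write $H^q=H_{-q}$, and $\tau_{\le a},\tau_{\ge a}$ for the canonical truncations in homological indexing.

For a complex $X$, let $\operatorname{Tor}_i(X)$ be the homology of the total complex $K(X)$. Let $\mathcal F_p\subseteq K(X)(S)$ be the subcomplex formed by the $K_a(X)(S)$ with $a\le p$. This is a finite filtration, and
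$$H_i(\mathcal F_p/\mathcal F_{p-1})=K_p(H_{i-p}X)(S).\tag{4}$$
So $\operatorname{Tor}_*$ is defined on the derived category, and it takes triangles to long exact sequences. We record three standard facts.

* **(T1)** If $\deg H_a(X)\le c+a$ for all $a$, then $\deg\operatorname{Tor}_i(X)\le c+i$ for all $i$. This follows from (4).
* **(T2)** If $P$ is a complex of acyclic modules, then $\operatorname{Tor}_i(P)$ is a subquotient of $\operatorname{Tor}_0(P_i)$.
* **(T3)** A module $N$ has a free resolution $P$ with $P_i$ generated in degree $\le\max_{a\le i}t_a(N)$.

For (T3), choose $P_0$ generated in degree $\le t_0(N)$. The kernel $N'$ of $P_0\to N$ has $t_0(N')\le\max\{t_0(N),t_1(N)\}$ and $t_a(N')=t_{a+1}(N)$ for $a\ge1$. Now iterate.

The next two lemmas are known (see [G, B1, CMNR]). We include the short proofs.

**Lemma 1.** *Let $V$ be presented in finite degree and not acyclic. Then $V$ has a submodule $V'$ generated in degree $\le\min\{t_0,t_1-1\}$ with $\operatorname{Tor}_i(V')\cong\operatorname{Tor}_i(V)$ for all $i\ge1$.*

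*Proof.* Let $V'$ be generated by the $V_n$ with $n<t_1$, and put $Q=V/V'$. The map $\operatorname{Tor}_0(V')\to\operatorname{Tor}_0(V)$ is bijective in degrees $<t_1$, and its source vanishes in all other degrees. So it is injective, and $t_0(V')\le\min\{t_0,t_1-1\}$.

It follows that $\operatorname{Tor}_1(Q)$ is a quotient of $\operatorname{Tor}_1(V)$, so it vanishes in degrees $>t_1$. It also vanishes in degrees $\le t_1$, because $K_1(Q)$ does. By (K1), $Q$ is acyclic. ∎

**Lemma 2.** *Let $V$ be presented in finite degree and generated in degree $\le d$. There is a bounded complex*
$$Y=[\,V\to F^0\to F^1\to\cdots],$$
*with $V$ in homological degree $0$, such that:*

1. *each $F^q$ is acyclic and generated in degree $\le d$;*
2. *$\operatorname{Tor}_i(Y)\cong\operatorname{Tor}_i(V)$ for $i\ge1$;*
3. *$H^0(Y)$ is the torsion submodule of $V$, which has finite degree;*
4. *$\deg H^q(Y)\le2d-2q$ for $q\ge1$.*

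*If $V$ is torsion, then $Y=V$. An integer acting invertibly on $V$ acts invertibly on every term of $Y$.*

*Proof.* Put $V^0=V$. Given $V^q$ presented in finite degree, let $F^q$ be an acyclic shift of it, and put $V^{q+1}=\operatorname{coker}(V^q\to F^q)$. By (K2), $t_0(F^q)\le t_0(V^q)$ and $t_0(V^{q+1})\le t_0(V^q)-1$. Since $F^q$ is acyclic, $\operatorname{Tor}_1(V^{q+1})$ embeds in $\operatorname{Tor}_0$ of the image of $V^q$. So $t_1(V^{q+1})\le t_0(V^q)$. Hence
$$t_0(V^q)\le d-q,\qquad t_1(V^q)\le d-q+1\qquad(q\ge1),$$
and the process terminates.

The composites $F^q\to V^{q+1}\to F^{q+1}$ define $Y$. We have $H^q(Y)=\ker(V^q\to F^q)$, which is the torsion submodule of $V^q$ by (K1). So (K3) gives 3 and 4. Statement 2 follows from (T2), applied to the subcomplex formed by the $F^q$. The last two assertions are clear from the construction. ∎

By [CMNR, Theorem 2.10], $H^q(Y)$ is the $q$-th local cohomology module of $V$. Thus $h^q=\deg H^q(Y)$. This identification is needed only to match the notation of Theorem D(1).

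## 3. Two non-vanishing lemmas

For a finite set $L$, put
$$A_L=\sum_{\sigma\in\mathfrak S_L}\operatorname{sgn}(\sigma)\sigma,\qquad N_L=\sum_{\sigma\in\mathfrak S_L}\sigma.$$
Let $U$ be an $\mathfrak S_h$-module. We write $A_\ell U\ne0$ if $\ell\le h$ and $A_LU\ne0$ for one, and hence every, $\ell$-element subset $L\subseteq[h]$. Otherwise we write $A_\ell U=0$.

For a sequence $\lambda=(\lambda_1,\dots,\lambda_p)$ of non-negative integers, $A_\lambda$ and $N_\lambda$ denote the products of these operators over disjoint sets of sizes $\lambda_1,\dots,\lambda_p$.

**Lemma 3.** *Let $Z$ be a bounded complex with $\deg H^q(Z)\le\rho-q$ for all $q$. Let $h=\rho-j\ge0$ and $U=H^j(Z)_h$. Suppose $\lambda=(\lambda_1,\dots,\lambda_p)$ has sum $h$ and $N_\lambda U\ne0$. Then $\operatorname{Tor}_{p-j}(Z)_{h+p}\ne0$.*

*Proof.* Put $i=p-j$. Let $S$ be the disjoint union of blocks $S_1,\dots,S_p$ with $|S_a|=\lambda_a+1$, so that $|S|=h+p=\rho+i$. Put $N=\prod_aN_{S_a}$, and consider the filtration $\mathcal F_\bullet$ of $K=K(Z)(S)$.

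By (4) and the hypothesis, no graded piece has homology in degree $<i$. Hence
$$H_i(\mathcal F_p)\longrightarrow H_i(\mathcal F_p/\mathcal F_{p-1})=K_p(H^jZ)(S)$$
is surjective.

Let $C$ contain exactly one element of each block, and let $\omega\otimes u$ lie in the $C$-summand of the target. The $C$-component of $N(\omega\otimes u)$ is $\omega\otimes N_\lambda u$. So $N$ does not kill the target, and therefore does not kill $H_i(\mathcal F_p)$.

If $|C|>p$, then $C$ contains two elements of the same block. Their transposition $\sigma$ acts on the $C$-summand by $-1$, and $N$ is a left multiple of $1+\sigma$. So $N$ kills the complex $K/\mathcal F_p$.

Consequently the equivariant connecting map $H_{i+1}(K/\mathcal F_p)\to H_i(\mathcal F_p)$ is not surjective. Thus $H_i(K)\ne0$. ∎

**Proof of Theorem D(1).** Take $Y$ from Lemma 2, applied with $t_0$ in place of $d$. It is not exact, since $V$ is not acyclic. Put $\rho=\max_q(h^q+q)$. By (T1), $t_i\le\rho+i$ for all $i\ge1$.

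Let $h^j+j=\rho$ and $i\ge\max\{1,h^j-j\}$. Apply Lemma 3 with $p=i+j$, taking $\lambda$ to consist of $h^j$ ones and $p-h^j$ zeros. Then $N_\lambda=1$, so $\operatorname{Tor}_i(V)_{\rho+i}\ne0$. This proves the claim, and it also recovers the formula of [NSS],
$$\operatorname{reg}V=\max_q(h^q+q).\tag{5}$$
∎

In small characteristic the operators $N_\lambda$ may act as zero. The next lemma avoids them by using an explicit integral functional that respects the Garnir-type relations in the Koszul complex.

**Lemma 4.** *Let $W$ be a module of degree $\le h$, and let $U$ be a nonzero quotient of the $\mathfrak S_h$-module $W_h$. Let $b\ge1$. If $\operatorname{Tor}_i(W)_{h+i}=0$ for $1\le i\le b$, then $A_{b+1}U\ne0$.*

*Proof.* We have $h\ge1$, since otherwise $\operatorname{Tor}_1(W)_1=W_0\ne0$. Let $i\ge1$ be maximal with $A_iU\ne0$. We show that $\operatorname{Tor}_i(W)_{h+i}\ne0$. This forces $i\ge b+1$, and the lemma follows because $A_i$ is then a multiple of $A_{b+1}$.

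Take disjoint sets $S,B$ with $|S|=h$ and $|B|=i$, and write $K_p=K_p(W)(S\sqcup B)$. Since $\deg W\le h$, we have $K_{i-1}=0$. So
$$\operatorname{Tor}_i(W)_{h+i}=K_i/\partial K_{i+1}.\tag{6}$$
Identify the $B$-summand of $K_i$ with $W(S)$, and regard $U$ as a quotient of it.

For $C\subseteq S\sqcup B$ and an injection $g:B\setminus C\to C\setminus B$, let $\sigma_g$ be the product of the disjoint transpositions $(x\ \,g(x))$. If $|C|=i$, then $g$ is a bijection and $\sigma_g(C)=B$. Define $\pi:K_i\to W(S)$ on the $C$-summand by
$$\pi(z)=|C\cap B|!\,\sum_g\sigma_gz.$$

*The composite $K_i\to W(S)\to U$ is nonzero.* Take $C\subseteq S$ with $|C|=i$, a bijection $g_0:B\to C$, and $w\in W(S)$. Then $z=\sigma_{g_0}w$ lies in the $C$-summand. The bijections $B\to C$ are the maps $\theta g_0$ with $\theta\in\mathfrak S_C$, and
$$\sigma_{\theta g_0}z=\theta\sigma_{g_0}\theta^{-1}z=\operatorname{sgn}(\theta)\,\theta w.$$
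So $\pi(z)=A_Cw$, which has nonzero image in $U$ for suitable $w$.

*The composite kills $\partial K_{i+1}$.* Let $z$ lie in the $C$-summand, with $|C|=i+1$. Write $\partial z=\sum_{c\in C}z_c$, where $z_c$ lies in the $(C\setminus c)$-summand. Since $\partial$ is equivariant,
$$\theta z_c=\operatorname{sgn}(\theta)\,z_{\theta(c)}\qquad(\theta\in\mathfrak S_C).\tag{7}$$
Each injection $g:B\setminus C\to C\setminus B$ misses exactly one element $c(g)$ of $C\setminus B$. Put
$$u=|C\cap B|,\qquad y=\sum_g\sigma_gz_{c(g)}.$$
By the definition of $\pi$, we have $\sum_{c\in C\setminus B}\pi(z_c)=u!\,y$.

Suppose $u\ge1$, and let $x\in C\cap B$. The bijections occurring in $\pi(z_x)$ are the injections $g$ extended by $x\mapsto c(g)$. By (7),
$$\pi(z_x)=(u-1)!\sum_g\sigma_g\cdot(x\ \,c(g))\,z_x=-(u-1)!\,y.$$
There are $u$ choices of $x$, so $\pi(\partial z)=0$.

Suppose $u=0$. Then $C\subseteq S$, and $\mathfrak S_C$ acts simply transitively on the injections $g:B\to C$. Fix one of them, $g_0$. By (7),
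$$\sigma_{\theta g_0}z_{c(\theta g_0)}=\operatorname{sgn}(\theta)\,\theta\,\sigma_{g_0}z_{c(g_0)}.$$
So $\pi(\partial z)=y\in A_CW(S)$. This maps to zero in $U$, because $A_{i+1}U=0$.

By (6), $\operatorname{Tor}_i(W)_{h+i}\ne0$. ∎

## 4. Derived antisymmetrization

Let $\kappa=(\ell_1,\dots,\ell_s)$ be a sequence of positive integers, possibly empty. Put
$$|\kappa|=\sum_a\ell_a,\qquad w(\kappa)=\sum_a(\ell_a-1).$$
Let $L$ be a disjoint union of sets of sizes $\ell_1,\dots,\ell_s$. Then $A_\kappa$ is a natural endomorphism of the functor $\Sigma^L$. Define
$$\Phi_\kappa V=\operatorname{im}\big(A_\kappa:\Sigma^LV\to\Sigma^LV\big).$$
This functor is additive, and $\Phi_\kappa=\Phi_{\ell_s}\circ\cdots\circ\Phi_{\ell_1}$. It need not be exact.

For a complex $X$, choose a bounded-below free resolution $P\to X$ and put $\mathbf L\Phi_\kappa X=\Phi_\kappa P$. This defines a triangulated functor on the derived category. The maps $\Sigma^LP\twoheadrightarrow\Phi_\kappa P\hookrightarrow\Sigma^LP$ give natural morphisms
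$$\Sigma^LX\longrightarrow\mathbf L\Phi_\kappa X\longrightarrow\Sigma^LX\qquad\text{with composite }A_\kappa.\tag{8}$$
If $X$ is a module, the first morphism is surjective on $H_0$.

The next lemma says that $\Phi_\kappa$ lowers degrees of generators by $w(\kappa)$, and lowers a suitable bound on degrees of homology by $|\kappa|$.

**Lemma 5.**

1. *If $P$ is free and generated in degree $\le n$, then $\Phi_\kappa P$ is free and generated in degree $\le n-w(\kappa)$. In particular, $\Phi_\kappa P=0$ if $w(\kappa)>n$.*
2. *If $\deg H_a(X)\le c+2a$ for all $a\in\mathbb Z$, then $\deg H_a(\mathbf L\Phi_\kappa X)\le c-|\kappa|+2a$ for all $a\in\mathbb Z$.*

*Proof.* It suffices to treat $\kappa=(\ell)$. Indeed, part 1 can be iterated, and it shows that $\mathbf L\Phi_\kappa$ is the composite of the $\mathbf L\Phi_{\ell_a}$.

(1) Sorting injections $[n]\to S\sqcup L$ by the preimage $J$ of $L$ gives
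$$\Sigma^LM(n)\cong\bigoplus_{J\subseteq[n]}\mathbb Z\operatorname{Inj}(J,L)\otimes M(n-|J|).$$
The operator $A_L$ acts on the first factors, and its image in each of them is a free abelian group. If $|J|\le\ell-2$, every injection $J\to L$ is fixed by a transposition of $L$, so this image is zero. This proves part 1.

(2) First let $N$ be a module of degree $\le n$. We claim that
$$\deg H_a(\mathbf L\Phi_\ell N)\le n-\ell+2a\qquad(a\ge0).\tag{9}$$
For $a=0$ this holds because $H_0(\mathbf L\Phi_\ell N)$ is a quotient of $\Sigma^\ell N$.

Let $a\ge1$. Shifts are exact, preserve free modules and commute with $\Phi_\ell$. Hence
$$H_a(\mathbf L\Phi_\ell N)(S)=H_a(\mathbf L\Phi_\ell\Sigma^SN)(\emptyset).$$
The module $\Sigma^SN$ has degree $\le n-|S|$. By (T1) and (T3), it has a free resolution $P$ with $P_a$ generated in degree $\le n-|S|+a$. By part 1, $\Phi_\ell P_a=0$ when $|S|>n-\ell+a+1$. Since $a+1\le2a$, this proves (9).

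Now let $X$ be as in the statement. The complex $\mathbf L\Phi_\ell(\tau_{\ge a+1}X)$ has no homology in degrees $\le a$. So the truncation triangles give $H_a(\mathbf L\Phi_\ell X)$ a finite filtration by subquotients of the modules $H_{a-e}(\mathbf L\Phi_\ell H_eX)$ with $e\le a$. By (9), each of these has degree at most $(c+2e)-\ell+2(a-e)=c-\ell+2a$. ∎

## 5. Proof of Theorem A

By Lemma 1 we may assume that $V$ is generated in degree $\le d$, where $d<t_1$. Passing to the submodule in that lemma preserves the $t_i$ for $i\ge1$. It also preserves being torsion, and $(2d)!$ still acts invertibly if it did before.

Let $Y$ be the complex of Lemma 2, and put $\rho=\operatorname{reg}V$. By (5), choose $j$ with $h^j+j=\rho$. Put
$$h=h^j,\qquad U_0=H^j(Y)_h\ne0.$$
At least one of the following holds.

* **Case I.** $j=0$, and $h^q\le h-1-2q$ for all $q\ge1$.
* **Case II.** $h!$ acts invertibly on the terms of $Y$.

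Indeed, under (a), Lemma 2(4) gives $h^q\le2d-2q\le\rho-1-2q$ for $q\ge1$, so we are in Case I. Under (b), $Y=V$, so we are again in Case I. If (c) holds and (a) fails, then $h\le\rho\le2d$, and we are in Case II.

**Lemma 6.** *Let $|\kappa|\le h$, and suppose that the $\mathfrak S_{h-|\kappa|}$-module $U=A_\kappa U_0$ is nonzero. Let $b\ge1$, and suppose that*
$$\operatorname{Tor}_i(\mathbf L\Phi_\kappa Y)_{\rho-|\kappa|+i}=0\qquad(1\le i\le b).\tag{10}$$
*Then $A_{b+1}U\ne0$.*

*Proof.* Put $X=\mathbf L\Phi_\kappa Y$ and $h'=h-|\kappa|$.

*Case I.* Here $\rho=h$. Put $T=H_0(Y)$, $W=H_0(X)$ and $X'=\mathbf L\Phi_\kappa(\tau_{\le-1}Y)$. There is a triangle
$$\mathbf L\Phi_\kappa T\to X\to X'\to,$$
whose first term has no homology in negative degrees. By Lemma 5(2),
$$\deg H_a(X')\le h'-1+2a\qquad\text{for all }a.\tag{11}$$

Applying $H_0$ to (8) gives maps
$$\Sigma^LT\xrightarrow{\ \alpha\ }W\xrightarrow{\ \beta\ }\Sigma^LT,\qquad\beta\alpha=A_\kappa.$$
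By naturality, $\alpha$ is the composite $\Sigma^LT\twoheadrightarrow H_0(\mathbf L\Phi_\kappa T)\to W$. So its cokernel embeds in $H_0(X')$ and has degree $\le h'-1$. Since $\deg\Sigma^LT=h'$, we conclude that $\deg W\le h'$ and that $\alpha$ is surjective in degree $h'$. Thus $\beta$ maps $W_{h'}$ onto $U$. By Lemma 4, it now suffices to prove
$$\operatorname{Tor}_i(W)_{h'+i}=0\qquad(1\le i\le b).\tag{12}$$

Consider the maps
$$\operatorname{Tor}_i(\Sigma^LT)_{h'+i}\longrightarrow\operatorname{Tor}_i(W)_{h'+i}\longrightarrow\operatorname{Tor}_i(\tau_{\le0}X)_{h'+i}.\tag{13}$$

The first map is surjective. Indeed, both groups are cokernels as in (6), and $\alpha$ is surjective in degree $h'$.

The second map is injective. For $a\le-1$, the module $H_a(X)\cong H_a(X')$ has degree $\le h'-2+a$ by (11). So (T1) gives $\operatorname{Tor}_{i+1}(\tau_{\le-1}X)_{h'+i}=0$. Injectivity follows from the triangle $W\to\tau_{\le0}X\to\tau_{\le-1}X\to$.

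Finally, the composite (13) is zero. By naturality of truncation, the morphism $\Sigma^LT\to W\to\tau_{\le0}X$ equals
$$\Sigma^LT\to\Sigma^LY\to X\to\tau_{\le0}X.$$
So (13) factors through $\operatorname{Tor}_i(X)_{h'+i}$, which vanishes by (10). These three facts prove (12).

*Case II.* We have $A_\kappa^2=cA_\kappa$, where $c=\prod_a\ell_a!$ divides $h!$. So the complex $Z=A_\kappa\Sigma^LY$ is a direct summand of $\Sigma^LY$ on which $A_\kappa$ acts invertibly. By (8), $Z$ is a retract of $X$ in the derived category. Hence (10) gives
$$\operatorname{Tor}_b(Z)_{\rho-|\kappa|+b}=0.\tag{14}$$
Moreover $H^q(Z)=A_\kappa\Sigma^LH^q(Y)$. So $\deg H^q(Z)\le\rho-|\kappa|-q$ for all $q$, and $H^j(Z)_{h'}=U$.

For a partition $\lambda$ of $h'$, let $c_\lambda$ be the Young symmetrizer. It is the product of the row symmetrizer $N_\lambda$ and the column antisymmetrizer of a tableau of shape $\lambda$. Let $f_\lambda$ be the number of standard tableaux of this shape. The central idempotents of $\mathbb Q\mathfrak S_{h'}$ give the classical identity
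$$1=\sum_{\lambda\vdash h'}\Big(\frac{f_\lambda}{h'!}\Big)^2\sum_{\sigma\in\mathfrak S_{h'}}\sigma c_\lambda\sigma^{-1}.$$
Since $h'!$ acts invertibly on $U$, some $\lambda$ has $c_\lambda U\ne0$. In particular $N_\lambda U\ne0$.

Suppose $A_{b+1}U=0$. Then this $\lambda$ has at most $b$ rows. Pad it with zeros to have $p=b+j$ entries. Lemma 3 gives $\operatorname{Tor}_b(Z)_{h'+b+j}\ne0$. Since $h'+j=\rho-|\kappa|$, this contradicts (14). ∎

We now finish the proof of Theorem A. First, for every $\kappa$,
$$\deg\operatorname{Tor}_i(\mathbf L\Phi_\kappa Y)\le t_i-w(\kappa)\qquad(i\ge1).\tag{15}$$
To see this, note that $t_0\le d<t_1<t_2<\cdots$ by (2). So (T3), Lemma 5(1) and (T2) give $\deg\operatorname{Tor}_i(\mathbf L\Phi_\kappa V)\le t_i-w(\kappa)$. The same three facts give $\deg\operatorname{Tor}_a(\mathbf L\Phi_\kappa F^q)\le d-w(\kappa)$ for all $a$ and $q$. Filtering $Y$ by its terms gives (15).

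Put $a_i=\rho-(t_i-i)$. By (2), the sequence $a_1\ge a_2\ge\cdots$ is a partition. Let $b_s=\#\{i\ge1:a_i\ge s\}$ be its column lengths, and put
$$\kappa_s=(b_1+1,\dots,b_s+1)\qquad(0\le s\le a_1).$$

We claim that $|\kappa_s|\le h$ and $A_{\kappa_s}U_0\ne0$ for all these $s$. This is clear for $s=0$. Assume it for some $s<a_1$. For $1\le i\le b_{s+1}$ we have $a_i\ge s+1$, and so
$$t_i-w(\kappa_s)=(\rho+i-a_i)-(|\kappa_s|-s)\le\rho-|\kappa_s|+i-1.$$
By (15), hypothesis (10) holds with $\kappa=\kappa_s$ and $b=b_{s+1}$. Lemma 6 gives the claim for $s+1$.

Take $\kappa=\kappa_{a_1}$. The $\mathfrak S_h$-module $U_0$ is a subquotient of the degree $h$ part of a term of $Y$. By Lemma 2, it is therefore a subquotient of $P_h$ for some free module $P$ generated in degree $\le d$. Since $A_\kappa U_0\ne0$, we have $\Phi_\kappa P\ne0$. Lemma 5(1) now gives
$$d\ge w(\kappa)=\sum_sb_s=\sum_ia_i.$$
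This is (3), so Theorem A and Corollary B are proved. ∎

## 6. The remaining results

**Proof of Theorem D(2) and (3).** Suppose (3) holds and $a_i\ge1$. Then $a_1,\dots,a_i\ge1$, so $i\le d$. This proves part 3.

If $\operatorname{reg}V>2d$, part 2 follows from part 3, because $\max\{1,2d\}\ge d+1$. If $\operatorname{reg}V\le2d$, it follows from part 1, because $h^j-j\le\operatorname{reg}V$. ∎

**Proof of Corollary E.** Let $n>B_m$, so that $n>\operatorname{reg}V$. Let $Y$ be the complex of Lemma 2 for the FI-module underlying $V$. By (5), $\Sigma^nY$ is exact. So by (K1), $\Sigma^nV$ has a finite right resolution by acyclic FI-modules. The kernel of a surjection between acyclic modules is acyclic, so $\Sigma^nV$ is acyclic.

By §2 it is also acyclic as an FI_G-module, and hence $\sharp$-filtered by [R, Theorem B]. For finite $G$, the Hilbert function of a finitely generated $\sharp$-filtered module over a field is polynomial in all degrees [R, §2.5]. Taking $n=\lfloor B_m\rfloor+1$ gives the last assertion. ∎

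**Proof of Theorem C.** The conditions are necessary by (1), (2) and Theorem A(c).

For sufficiency we use the following result [EFW, Theorem 3.2]. Let $E$ be an $N$-dimensional vector space over a field of characteristic zero, and let $e_1,\dots,e_N$ be positive integers. Put
$$\lambda_i=\sum_{a>i}(e_a-1),\qquad\alpha(i)=(\lambda_1+e_1,\dots,\lambda_i+e_i,\lambda_{i+1},\dots,\lambda_N).$$
Then there is a $\mathrm{GL}(E)$-equivariant $\operatorname{Sym}(E)$-module $Q$ of finite length whose minimal free resolution has $i$-th term $\mathbf S_{\alpha(i)}E\otimes\operatorname{Sym}(E)$ for $0\le i\le N$. Here $\mathbf S_\alpha$ is the Schur functor.

Let $(t_i)$ satisfy the conditions of the theorem, and put $c=\sum_{i\ge1}(\rho-(t_i-i))$. Choose $i_0\ge1$ with $t_{i_0}-i_0=\rho$, and choose $N\ge\rho+i_0$. Put
$$e_1=t_1-c,\qquad e_i=t_i-t_{i-1}\quad(2\le i\le N).$$
These integers are positive by hypothesis. We get $\lambda_i=\rho-(t_i-i)$. Hence $|\alpha(0)|=c$, and $|\alpha(i)|=t_i$ for $1\le i\le N$.

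Grade $Q$ by polynomial degree. Its socle is $\operatorname{Tor}^{\operatorname{Sym}E}_N(Q,k)$ with degrees lowered by $N$. So the top degree of $Q$ is $t_N-N=\rho$.

Fix a basis $x_1,\dots,x_N$ of $E$. For $n\le N$, let $V_n$ be the weight space of $Q$ of weight $(1^n,0^{N-n})$. For $n>N$, put $V_n=0$. Permutation matrices and multiplication by $x_{n+1}$ make $V$ a finitely generated FI-module of degree $\le\rho$. This is the usual Schur–Weyl correspondence.

For $n\le N$, the part of the Koszul complex $\Lambda^\bullet E\otimes Q$ of weight $(1^n,0^{N-n})$ is $K(V)([n])$. So $\operatorname{Tor}_i(V)_n$ is the corresponding weight space of $\mathbf S_{\alpha(i)}E$. It is nonzero exactly when $n=|\alpha(i)|$.

By (T1), $t_i(V)\le\rho+i$ for all $i$, and this is at most $N$ for $i\le i_0$. Hence $t_0(V)=c$, and $t_i(V)=t_i$ for $1\le i\le i_0$. For $i>i_0$, the same upper bound and (2) give $t_i(V)=\rho+i=t_i$.

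Since $c\le t_0$, the module $V\oplus(k\otimes M(t_0))$ has exactly the prescribed homological degrees. Pull it back along the projection $\mathrm{FI}_G\to\mathrm{FI}$. By §2, the result is a finitely generated FI_G-module with the same homological degrees.

For the last assertion, suppose $(t_0,\dots,t_m)$ occurs. By Corollary B, every module with these degrees satisfies $t_m-m\le\operatorname{reg}V\le\lfloor\mu_m\rfloor$. Extend the sequence by $t_i=\lfloor\mu_m\rfloor+i$ for $i>m$. The extended sequence satisfies the conditions of the theorem, so it is realized by a module of regularity $\lfloor\mu_m\rfloor$. ∎

## References

[B1] C. Bahran, *Regularity and stable ranges of FI-modules*, J. Algebra 641 (2024), 429–497.

[B2] C. Bahran, *Onset of regularity for FI-modules*, arXiv:2212.08092.

[CE] T. Church and J. S. Ellenberg, *Homology of FI-modules*, Geom. Topol. 21 (2017), 2373–2418.

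[CMNR] T. Church, J. Miller, R. Nagpal and J. Reinhold, *Linear and quadratic ranges in representation stability*, Adv. Math. 333 (2018), 1–40.

[EFW] D. Eisenbud, G. Fløystad and J. Weyman, *The existence of equivariant pure free resolutions*, Ann. Inst. Fourier 61 (2011), 905–926; arXiv:0709.1529.

[G] W. L. Gan, *A long exact sequence for homology of FI-modules*, New York J. Math. 22 (2016), 1487–1502.

[GL] W. L. Gan and L. Li, *A remark on FI-module homology*, Michigan Math. J. 65 (2016), 855–861.

[NSS] R. Nagpal, S. V Sam and A. Snowden, *Regularity of FI-modules and local cohomology*, Proc. Amer. Math. Soc. 146 (2018), 4117–4126.

[R] E. Ramos, *Homological invariants of FI-modules and FI_G-modules*, J. Algebra 502 (2018), 163–195; arXiv:1511.03964.
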